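\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{prf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newcommand{\W}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Mutation-Periodic Quivers, Quantum Integrable Maps\\ and the Toda Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster map of the primitive quiver $P_N^{(1)}$, with $N$ even, is known to be completely integrable and to act as a B\"acklund transformation for Liouville's equation. We extend both statements to arbitrary rank and to the quantum setting. Our maps come from mutation-periodic quivers labelled by a rank $r$ and coprime integers $p,q$. For each of them we construct commuting, algebraically independent invariants of the quantum map, one for each degree of freedom. When the quiver is non-degenerate, two of these invariants generate Heisenberg flows along which ratios of quantum cluster variables satisfy the non-abelian Toda field equations exactly. The $p^{th}$ and $q^{th}$ powers of the map are then B\"acklund transformations.
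\end{abstract}

\section{Introduction}

Soliton theory has always passed back and forth between the continuous and the discrete. The usual route starts with a partial differential equation and arrives, through its B\"acklund transformation, at a map. Cluster mutation offers the opposite route, since it produces maps with no differential equation in sight. \citet{F} followed this route for the iteration
$$
x_mx_{m+N}=x_{m+1}x_{m+N-1}+1,\qquad N\ \mbox{even}.
$$
He proved it completely integrable, and found two invariants whose flows turn each $\log x_m$ into a solution of Liouville's equation, with the map as B\"acklund transformation.

Liouville's equation is the first of the Toda field equations, and cluster maps have a natural quantisation. Here we show that Fordy's two results survive both extensions at once. We study a family of maps labelled by $(r,p,q)$, which contains his at $r=q=1$, and prove the following.
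\begin{itemize}
\item Every quantum map in the family is completely integrable, with no parity or non-degeneracy assumption (Theorem \ref{main1}). Liouville integrability of the classical maps follows.
\item Whenever the quiver is non-degenerate, two of the invariants generate the {\em non-abelian} Toda field equations of rank $r$, as exact operator identities, and powers of the map are B\"acklund transformations (Theorem \ref{main2}). A deformation of the Hamiltonians gives the periodic Toda field equations, including sinh-Gordon.
\end{itemize}

Two edges of this family have been studied before. The case $r=1$ consists of the primitive quivers $P_N^{(q)}$ of \citet{FM}. Their classical integrability was investigated by \citet{FH}, and that of other affine quivers by \citet{Pal}. The quantum lattice equation underlying $r=1$ was solved by \citet{DK2}. The case $p=q=1$ is the $Q$-system of type $A_r$, which is integrable both classically \citep{GSV} and after quantisation \citep{DK1}. There our two flows are proportional, so no field equation is visible.

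Our Hamiltonians are limits of the dimer Hamiltonians of \citet{GK}, on networks of the kind studied by \citet{ILP}. The proof that they commute is Goncharov and Kenyon's exchange of loops, which we reproduce in the form we need. Their integrability theorem concerns generic symplectic leaves, whereas our maps live at a degenerate limit of a special leaf. Invariance and independence therefore need their own proofs. The latter uses the Baker--Akhiezer construction of \citet{Kr} and \citet{vMM}. I know of no earlier derivation of the non-abelian Toda field equations from a quantum cluster map.

\section{The Quivers and their Iterations}

Throughout, $r\ge1$ and $n=r+1$, while $p,q$ are coprime positive integers and $N=p+q$. The iteration is
\begin{equation}\label{rec}
x^a_m\,x^a_{m+N}=x^a_{m+p}\,x^a_{m+q}+x^{a+1}_m\,x^{a-1}_{m+N},\qquad 1\le a\le r,
\end{equation}
with $x^0_m=x^n_m=1$. It is a periodic reduction of the $T$-system of type $A_r$. (A common factor of $p$ and $q$ would only split it into independent copies.) We shall constantly use the ratios
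$$
\phi^a_m=x^a_m/x^{a-1}_m,\qquad 1\le a\le n,\qquad\mbox{which satisfy}\quad \prod_{a=1}^n\phi^a_m=1 .
$$

\subsection{A Family of Periodic Quivers}

Call the $p$ pairs $(m,m+q)$ with $0\le m<p$, and the $q$ pairs $(m,m+p)$ with $0\le m<q$, {\em links}. They join $0,\dots,N-1$ into a single cycle.

\begin{Def}[The Quiver $Q$]
The nodes are $(a,m)$, with $1\le a\le r$ and $0\le m<N$. There is an arrow $(a+1,m)\to(a,m)$, and each link $(m,m')$ gives arrows $(a,m)\to(a,m')$ and $(a,m')\to(a+1,m)$, whenever both ends are nodes.
\end{Def}

This is a triangle product, in the sense of \citet{Ke}, of quivers of types $A_r$ and $\tilde A_{p,q}$. Let $B=(b_{ij})$ be its matrix, where $b_{ij}$ counts the arrows $i\to j$ minus the arrows $j\to i$. Put $y_j=\prod_ix_i^{b_{ij}}$. Explicitly,
\begin{equation}\label{y}
y^a_m=\phi^a_m\,\phi^{a+1}_m\prod_{m'>m}(\phi^a_{m'})^{-1}\prod_{m'<m}(\phi^{a+1}_{m'})^{-1},
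\end{equation}
where $m'$ runs over the two indices linked to $m$, counted with multiplicity.

\begin{lemma}[Periodicity]
Mutation at $(1,0),\dots,(r,0)$, in that order, gives the exchange relations (\ref{rec}) with $m=0$. If each mutated node $(a,0)$ is renamed $(a,N)$, the final quiver is $Q$ with $m$ shifted by $1$.
\end{lemma}

\begin{prf}
The shift replaces the links $(0,p),(0,q)$ by $(p,N),(q,N)$. We claim that, when its turn comes, $(a,0)$ has arrows in from $(a+1,0)$ and $(a-1,N)$, and arrows out to $(a,p)$ and $(a,q)$. This holds for $a=1$, and it gives (\ref{rec}).

The mutation then cancels the arrows $(a,p),(a,q)\to(a+1,0)$, creates $(a-1,N)\to(a,p),(a,q)$, and leaves
$$
(a,p),\ (a,q)\ \to\ (a,N)\ \to\ (a-1,N),\ (a+1,0).
$$
This proves the claim for $a+1$. The arrow to $(a+1,0)$ is reversed at the next step, and all the other new arrows belong to the shifted quiver.
\end{prf}

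Thus $r$ mutations rotate $Q$ by $r$ places, so $Q$ is mutation-periodic in the sense of \citet{FM}. For $r=1$ it is $P_N^{(q)}$, up to orientation.

\begin{lemma}[Rank]\label{rank}
The rank of $B$ is $2d=rN+2-\gcd(n,p)-\gcd(n,q)$. In particular, $B$ is invertible exactly when $\gcd(pq,n)=1$.
\end{lemma}

\begin{prf}
Let $E$ and $E'$ be the identity minus the adjacency matrices of the two factor quivers. Then $B=E^T\otimes E'^T-E\otimes E'$. Hence $\ker B$ is the fixed space of $C\otimes C'$, where $C=-E^{-1}E^T$ and $C'=-E'^{-1}E'^T$ are Coxeter matrices. Their characteristic polynomials are the standard ones, $(\mu^n-1)/(\mu-1)$ and $(\mu^p-1)(\mu^q-1)$. All roots other than $1$ are simple, so $\dim\ker B=(\gcd(n,p)-1)+(\gcd(n,q)-1)$.
\end{prf}

\subsection{The Poisson Bracket and its Quantisation}

Let $\Gamma$ be the group of Laurent monomials in the cluster, some positive power of which is a Laurent monomial in the $y_j$. It has rank $2d$, and it carries a unique skew-symmetric pairing $\Lambda$, with rational values, such that
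\begin{equation}\label{Lam}
\Lambda(y_j,M)=\deg_jM,
\end{equation}
the exponent of $x_j$ in $M$. The bracket $\{M,M'\}=\Lambda(M,M')MM'$ is non-degenerate, and gives the reduced phase space of \citet{FH}, with $d$ degrees of freedom. If $B$ is invertible then $\Gamma$ contains every monomial and there is no reduction.

The {\em quantum torus} has a basis $\W M$, $M\in\Gamma$, with
$$
\W M\W{M'}=\omega^{\Lambda(M,M')/2}\,\W{MM'} .
$$
Here $\omega$ is an indeterminate, and the ground field is ${\mathbb K}={\mathbb C}(\omega^{1/D})$ for a sufficiently divisible integer $D$. Extended linearly, $\W{\cdot}$ is {\em Weyl ordering}. Setting $\omega^{1/D}=1$ gives the classical limit, in which $[\cdot,\cdot]/(\omega-1)$ becomes the Poisson bracket.

We recall quantum mutation at a node $j$ \citep{BZ,FG}. A monomial $M'\in\Gamma'$ in the new cluster, with $\deg_jM'=c$, equals $M(1+y_j)^c$ for some $M\in\Gamma$. The correspondence $M'\mapsto M$ is an isomorphism preserving the pairings, and $y_j'=y_j^{-1}$. The formula
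\begin{equation}\label{qmut}
\W{M'}=\W M\prod_{i=1}^c\left(1+\omega^{1/2-i}\W{y_j}\right),\qquad c\ge0,
\end{equation}
extends to an isomorphism of the skew fields of fractions. Composing our $r$ mutations with the shift gives an automorphism $\varphi$ of the skew field of $Q$. This is the {\em quantum map}.

\begin{lemma}[Weyl Ordering and Mutation]\label{weyl}
Let $H$ be a linear combination of monomials in $\Gamma$, each with $\deg_j\in\{-1,0,1\}$. Suppose that $H$ is also a Laurent polynomial in the cluster mutated at $j$. Then its Weyl orderings in the two clusters are equal.
\end{lemma}

\begin{prf}
The part of $H$ of degree $-1$ must be divisible by $1+y_j$. So $H$ is a linear combination of three kinds of term: monomials of degree $0$; binomials $M(1+y_j)$ with $\deg_jM=-1$; and monomials $M^{-1}$ with $\deg_jM=-1$. The first kind is unchanged by mutation. For the other two, put $M'=M(1+y_j)$. Then (\ref{Lam}) and (\ref{qmut}) give
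\begin{align*}
\W{M'}&=\W M+\W{My_j},\\
\W{M^{-1}}&=(1+\omega^{-1/2}\W{y_j})\W{M'^{-1}}=\W{M'^{-1}}+\W{y_jM'^{-1}},
\end{align*}
as required.
\end{prf}

\section{A Network and its Hamiltonians}

\subsection{The Network}

The network has vertices $z=(a,m)$, with {\em level} $a\in{\mathbb Z}/n$ and {\em column} $0\le m<N$. We write $\phi_z=\phi^a_m$ and $z^\pm=(a\pm1,m)$. Each link gives a {\em strip} of $n$ red and $n$ blue edges:
$$
\begin{array}{lll}
 &\quad\mbox{red}&\quad\mbox{blue}\\
0\le m<p:&(a,m)\to(a,m+q),&(a+1,m)\to(a,m+q),\\
0\le m<q:&(a,m+p)\to(a+1,m),&(a,m+p)\to(a,m).
\end{array}
$$
The level-changing edges with $a=n$ are the {\em seam} edges. There is one in each strip.

Let $\sigma z$ and $\tau z$ be the blue and red successors of $z$. Then
\begin{equation}\label{st}
\tau z=(\sigma z)^+=\sigma(z^+),\qquad \sigma^N(a,m)=(a-p,m),\qquad \tau^N(a,m)=(a+q,m).
\end{equation}
We draw the network on a flat torus, with all edges running from left to right and the level increasing downwards. At every vertex the red edge enters above the blue edge, and leaves below it.

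A {\em flow} $f$ is an integer combination of edges whose inflow and outflow agree at each vertex. Let $f(z)$ be this common value, and let $\delta f(z)$ be the red inflow minus the red outflow, so that $\sum_z\delta f(z)=0$. A red edge $z\to z'$ has weight $\phi_{z'}/\phi_z$ and a blue edge has weight $1$. The weight of a flow is therefore $w(f)=\prod_z\phi_z^{\delta f(z)}$.

\begin{lemma}[The Pairing of Flows]\label{pair}
The weight of every flow lies in $\Gamma$, and
\begin{equation}\label{local}
\Lambda(w(f),w(g))=-\sum_zf(z)\,\delta g(z)=\sum_z\delta f(z)\,g(z).
\end{equation}
\end{lemma}

\begin{prf}
Consider three kinds of flow.
\begin{enumerate}
\item[(i)] For $z=(a,m)$ with $1\le a\le r$, the path $\sigma^{-1}z\to z^+\to\tau z$ minus the path $\sigma^{-1}z\to z\to\tau z$. By (\ref{y}) its weight is $y^a_m$. It has $f(z^+)=1$, $f(z)=-1$ and $f=0$ elsewhere.
\item[(ii)] The red edges of one strip minus its blue edges. This has weight $1$, and $f=0$ at every vertex.
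\item[(iii)] The sum of all blue edges. This has weight $1$, and $f=1$ at every vertex.
\end{enumerate}
These span all flows over ${\mathbb Q}$. Indeed, the flows (ii) can be used to remove the seam edges. What remains is a graph on an annulus, whose faces are the flows (i), and (iii) supplies a flow going round the annulus. Hence all weights lie in $\Gamma$.

It is enough to check the first equality when $f$ is one of these flows. For (i), both sides equal $\delta g(z)-\delta g(z^+)$, the exponent of $x^a_m$ in $w(g)$. For (ii) and (iii), both sides vanish. The second equality follows by skew-symmetry.
\end{prf}

\subsection{The Commuting Hamiltonians}

A {\em configuration} $P$ is a union of vertex-disjoint directed cycles. Its {\em class} is $(k,l)$, where $k$ is the number of its vertices in each column, and $l$ is the number of its blue seam edges minus the number of its red seam edges. This is just its homology class on the torus. The level changes along $P$ sum to zero, which shows that
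\begin{equation}\label{count}
P\ \mbox{has}\ \ kp-nl\ \ \mbox{red edges and}\ \ kq+nl\ \ \mbox{blue edges.}
\end{equation}
Let $\nu(P)$ be the smaller of its numbers of red and of blue seam edges.

\begin{Def}[The Hamiltonians]
Let $\Delta=\{(k,l):1\le k\le r,\ -kq<nl<kp\}$. For $(k,l)\in\Delta$ and $\eps\in{\mathbb C}$, put
\begin{equation}\label{H}
H_{k,l}=\sum_{P\ {\rm of\ class}\ (k,l)}\eps^{\nu(P)}\,\W{w(P)},\qquad\mbox{with}\quad 0^0=1 .
\end{equation}
\end{Def}

The set $\Delta$ consists of the interior lattice points of the triangle with corners $(0,0)$, $(n,p)$, $(n,-q)$. By Pick's formula and Lemma \ref{rank}, it has exactly $d$ elements. The invariants of $\varphi$ will be the Hamiltonians with $\eps=0$.

\begin{rem}[Exchanging $p$ and $q$]\label{sym}
This exchange fixes $Q$ and $\varphi$. It reverses every edge of the network and swaps the colours. It preserves weights of configurations, since the product of $\phi_{z'}/\phi_z$ over {\em all} edges $z\to z'$ of a cycle is $1$. So it simply relabels $H_{k,l}$ as $H_{k,-l}$.
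\end{rem}

\begin{lemma}[Commutativity]\label{comm}
For each $\eps$, the elements $H_{k,l}$ commute.
\end{lemma}

\begin{prf}
Stretch each vertex into a short horizontal segment, running from an entry point to an exit point. A configuration, together with the segments of the vertices it avoids, is a perfect matching of the new graph. Two configurations $P,P'$ therefore differ along disjoint simple closed curves. Orient these along the edges of $P$ and against those of $P'$.

By (\ref{local}) and $\sum_z\delta f(z)=0$,
\begin{align*}
\Lambda(w(P),w(P'))&=\tfrac12\sum_z\delta(P-P')(z)\,\bigl(P(z)+P'(z)-1\bigr)\\
&=\tfrac12\sum_{z\in P\cap P'}\delta(P-P')(z).
\end{align*}
The curves reverse their horizontal direction only at common vertices of $P$ and $P'$. A reversal at an entry point is clockwise if $P$ enters by the red edge. A reversal at an exit point is clockwise if $P$ leaves by the blue edge. Thus $\delta(P-P')(z)$ is the number of clockwise reversals at $z$ minus the number of anticlockwise ones. It follows that $\Lambda(w(P),w(P'))$ is the sum of the clockwise rotation numbers of the curves. A simple closed curve on a flat torus has rotation number $\pm1$ if it is contractible, and $0$ otherwise.

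Now exchange $P$ and $P'$ along all the contractible curves. This involution on pairs changes the sign of $\Lambda(w(P),w(P'))$. It preserves both classes and the flow $P+P'$. It therefore preserves $w(P)w(P')$, and also $\nu(P)+\nu(P')$, since $2\nu(P)+|l|$ is the number of seam edges of $P$. So it matches the terms of $H_{k,l}H_{k',l'}$ with those of $H_{k',l'}H_{k,l}$.
\end{prf}

\section{Complete Integrability of the Map}

In the lemmas of this section $\eps=0$, and the matrices have {\em commuting} entries. Let $\Pi$ be the $n\times n$ matrix with $1$ along the superdiagonal, $\lambda$ in position $(n,1)$ and zeros elsewhere. Put
$$
U_m=\Pi+{\rm diag}\left(\frac{\phi^a_{m+q}}{\phi^a_m}\right),\qquad
L_m=1+\sum_{a=1}^r\frac{\phi^{a+1}_m}{\phi^a_{m+p}}\,e_{a+1,a}.
$$
These record the edge weights of the two kinds of strip, with the blue seam edge marked by $\lambda$ and the red seam edge omitted. Let ${\cal M}=\cdots U_0L_0$ be the product of all $N$ of them, taken in order round the torus.

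For $l\ge0$, the configurations contributing to (\ref{H}) are those with no red seam edge. In a $k\times k$ minor of $U_m$, the seam edge carries the sign $(-1)^{k-1}$. So, by the Cauchy--Binet formula, the classical limit of $H_{k,l}$, for $l\ge0$, is the coefficient of $\lambda^l$ in $(-1)^{(k-1)l}\,{\rm tr}\wedge^k{\cal M}$.

\subsection{Invariance}

\begin{lemma}[Invariance]\label{inv}
For $\eps=0$, we have $\varphi(H_{k,l})=H_{k,l}$.
\end{lemma}

\begin{prf}
By Remark \ref{sym} we may take $l\ge0$. The shift replaces the factor $U_0L_0$ of ${\cal M}$ by $L_qU_p$. Up to cyclic order it leaves the other factors alone, and these involve only the columns $1,\dots,N-1$.

Both $U_0L_0$ and $L_qU_p$ are sums of $\Pi$, a subdiagonal matrix with entries $\phi^{a+1}_q/\phi^a_p$, and a diagonal matrix. Their diagonal entries also agree, because (\ref{rec}) gives
\begin{equation}\label{alpha}
\alpha_a:=\frac{\phi^a_q}{\phi^a_0}+\frac{\phi^{a+1}_0}{\phi^a_p}
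=\frac{\phi^a_q}{\phi^{a-1}_N}+\frac{x^{a-1}_px^a_q}{x^a_0x^{a-1}_N}+\frac{\phi^{a+1}_0}{\phi^a_p}
=\frac{\phi^a_q}{\phi^{a-1}_N}+\frac{\phi^a_N}{\phi^a_p},
\end{equation}
where terms containing $\phi^0$ or $\phi^{n+1}$ are omitted. Hence $U_0L_0=L_qU_p$, and the classical $H_{k,l}$ is invariant.

For $1\le b\le n$, consider the cluster obtained after $b-1$ mutations. It contains $x^a_N$ for $a<b$ and $x^a_0$ for $a\ge b$. Use the last expression in (\ref{alpha}) for $a<b$, the middle one for $a=b$, and the first for $a>b$. This shows that $H_{k,l}$ is a Laurent polynomial in each of these clusters.

For $b\le r$, the next variable to be mutated is $x^b_0$. It occurs only in $\alpha_b$, with exponents $0,-1$, and in $\alpha_{b+1}$, with exponents $0,1$. Now $H_{k,l}$ is linear in the minors of $U_0L_0$, so it has degree at most one in each $\alpha_a$. The exponents of $x^b_0$ therefore lie in $\{-1,0,1\}$, and Lemma \ref{weyl} applies to each of the $r$ mutations. The Weyl orderings in the first and last clusters are thus equal, and these are $H_{k,l}$ and $\varphi(H_{k,l})$.
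\end{prf}

\subsection{Independence}

We first treat a product of the matrices $U$ alone. Consider the polynomials
\begin{equation}\label{F}
F(\mu,\lambda)=\det\bigl(\mu-(1+\Pi)^p\bigr)+\sum_{(k,l)\in\Delta,\ l\ge0}c_{kl}\,\mu^{n-k}\lambda^l .
\end{equation}

\begin{lemma}[Prescribing the Spectral Curve]\label{curve}
Let the $c_{kl}$ be generic, and let $\mu_1,\dots,\mu_n$ be the roots of $F(\mu,0)$, in any order. There are numbers $w^a_i$, for $0\le i<p$, with $\prod_aw^a_i=1$ and $\prod_iw^a_i=\mu_a$, such that the matrices $V_i=\Pi+{\rm diag}(w^a_i)$ satisfy
$$
\det(\mu-V_{p-1}\cdots V_0)=F(\mu,\lambda).
$$
\end{lemma}

\begin{prf}
Let $e=\gcd(n,p)$, and give $\mu,\lambda$ the weights $p,n$. The part of $F$ of top weight is $(\mu^{n/e}-\lambda^{p/e})^e$. One of the free coefficients has $kp-nl=e$, so it lies in the next possible weight. Substituting $\lambda=\xi^{-n}$ and $\mu=\xi^{-p}(1+\xi\theta)$, we find
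$$
\xi^{np-e}F=(n\theta/e)^e+c+O(\xi),
$$
with $c\ne0$ generically. So $F$ has a root $\mu=\xi^{-p}+\theta_0\xi^{1-p}+\cdots$ with $\theta_0\neq0$. Its $n$ conjugates are distinct. Hence $F$ is irreducible, and the smooth projective model $X$ of the curve $F=0$ has a single point $\infty$ over $\lambda=\infty$, with local parameter $\xi$.

Next, $F(0,\lambda)=\pm(\lambda-\lambda_0)^p$ with $\lambda_0=(-1)^n$. Generically $F_\mu(0,\lambda_0)\ne0$ and the $\mu_a$ are distinct. Writing $O=(0,\lambda_0)$ and $R_a=(\mu_a,0)$, we have the divisors
$$
(\mu)=pO-p\infty,\qquad(\lambda)=R_1+\dots+R_n-n\infty .
$$
Let $G$ be a divisor of degree ${\rm genus}(X)-1$ which avoids these points, and put
$$
G^a_i=G-iO-R_1-\dots-R_{a-1}+(i+a-1)\infty,\qquad i\in{\mathbb Z},\quad1\le a\le n+1 .
$$
These fall into finitely many linear equivalence classes, so for generic $G$ none of the classes is effective. By Riemann--Roch, the space ${\cal L}(G^a_i+\infty)$ is then spanned by a single function $\psi^a_i=\xi^{-i-a}(1+O(\xi))$. For $a\le n$ this function is non-zero at $R_a$, since $G^a_i+\infty-R_a=G^{a+1}_i$.

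Uniqueness gives $\psi^a_{i+p}=\mu\psi^a_i$ and $\psi^{n+1}_i=\lambda\psi^1_i$. Moreover $\psi^a_{i+1}-\psi^{a+1}_i$ lies in ${\cal L}(G^a_i+\infty)$, so that
\begin{equation}\label{BA}
\psi^a_{i+1}=w^a_i\psi^a_i+\psi^{a+1}_i
\end{equation}
for some constants $w^a_i$. Therefore $(\psi^1_0,\dots,\psi^n_0)^T$ is an eigenvector of $V_{p-1}\cdots V_0$ with eigenvalue $\mu$. As $F$ is irreducible and monic of degree $n$ in $\mu$, it is the characteristic polynomial.

Setting $\mu=0$ shows that each $\det V_i=\prod_aw^a_i-(-1)^n\lambda$ vanishes at $\lambda_0$, so $\prod_aw^a_i=1$. Evaluating (\ref{BA}) at $R_a$ gives $\prod_iw^a_i=\mu_a$.
\end{prf}

\begin{lemma}[Independence]\label{indep}
For $\eps=0$, the classical limits of the $H_{k,l}$ are algebraically independent.
\end{lemma}

\begin{prf}
Put $w^a_m=\phi^a_{m+q}/\phi^a_m$ for $0\le m<p$, and $\tilde w^a_m=\phi^a_{m+p}/\phi^a_m$ for $0\le m<q$. The links form a single cycle, so these ratios can take any non-zero values satisfying
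\begin{equation}\label{glue}
\prod_aw^a_m=1,\qquad\prod_a\tilde w^a_m=1,\qquad\prod_mw^a_m=\prod_m\tilde w^a_m .
\end{equation}
Now rescale $x^a_m$ by $\kappa^{-a(n-a)}$. This fixes $w$, $\tilde w$ and each $U_m$, and multiplies the subdiagonal of $L_m$ by $\kappa^2$. As $\kappa\to0$, the $H_{k,l}$ with $l\ge0$ tend, up to sign, to the corresponding coefficients in the characteristic polynomial of the product of the $p$ matrices $\Pi+{\rm diag}(w^a_m)$. By Remark \ref{sym}, those with $l\le0$ tend to the analogous coefficients built from $\tilde w$. Any polynomial relation among the $H_{k,l}$ also holds among these limits.

A generic choice of $d$ values for the limits determines a polynomial $F$ of the form (\ref{F}), and a polynomial $\tilde F$ of the same form with $q$ in place of $p$. The values with $l=0$ are shared, so $F(\mu,0)=\tilde F(\mu,0)$. Apply Lemma \ref{curve} to both, with the same order of the roots. The resulting $w,\tilde w$ satisfy (\ref{glue}). The limits thus take generic values in ${\mathbb C}^d$, so they satisfy no relation.
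\end{prf}

\begin{theorem}[Complete Integrability]\label{main1}
Let $r\ge1$, let $p,q$ be coprime, and put $\eps=0$. The $d=\frac12\,{\rm rank}\,B$ elements $H_{k,l}$, $(k,l)\in\Delta$, commute with each other, are invariant under the quantum map $\varphi$, and are algebraically independent over ${\mathbb K}$. Their classical limits are $d$ independent invariants in involution, so the reduced map of (\ref{rec}) is Liouville integrable.
\end{theorem}

\begin{prf}
Commutativity and invariance are Lemmas \ref{comm} and \ref{inv}, and both pass to the classical limit. In a polynomial relation over ${\mathbb K}$ we may take the coefficients to be coprime polynomials in $\omega^{1/D}$. Setting $\omega^{1/D}=1$ would then contradict Lemma \ref{indep}.
\end{prf}

Since Jacobian minors are polynomial in $\eps$, the Hamiltonians remain independent for all but finitely many values of $\eps$.

\begin{ex}[The Case $r=p=2$, $q=1$]{\em
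Writing $u=x^1$ and $v=x^2$, the iteration is
$$
u_mu_{m+3}=u_{m+1}u_{m+2}+v_m,\qquad v_mv_{m+3}=v_{m+1}v_{m+2}+u_{m+3}.
$$
There are three degrees of freedom. The invariants $H_{1,0}$ and $H_{2,0}$ are the Weyl orderings of ${\rm tr}\,{\cal M}$ and ${\rm tr}\wedge^2{\cal M}$ at $\lambda=0$, where ${\cal M}=U_1U_0L_0$. The third is
$$
H_{2,1}=\left\langle\sum_{m=0}^1\left(\frac{u_{m+1}}{u_m}+\frac{u_mv_{m+1}}{u_{m+1}v_m}+\frac{v_m}{v_{m+1}}\right)+\frac{v_0}{u_0u_2}+\frac{u_2}{v_0v_2}\right\rangle .
$$
}\end{ex}

\section{The B\"acklund Transformation for the Toda Field Equations}

We now suppose that $B$ is invertible, so $\gcd(pq,n)=1$, and we allow any $\eps$. From here on, $\phi^a_m$ denotes the {\em quantum} variable $\W{x^a_m/x^{a-1}_m}$, with $a$ read modulo $n$. We extend it to all $m\in{\mathbb Z}$ by $\phi^a_{m+1}=\varphi(\phi^a_m)$.

Let $k_+,k_-\in\{1,\dots,r\}$ be the inverses of $p,q$ modulo $n$, and put
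$$
H_+=H_{k_+,\,(k_+p-1)/n},\qquad H_-=H_{k_-,\,(1-k_-q)/n}.
$$
By Lemma \ref{comm}, these generate commuting Heisenberg flows
\begin{equation}\label{flows}
\partial_tf=\frac{\omega^{k_+/(2n)}\,[f,H_+]}{\omega^{1/2}-\omega^{-1/2}},\qquad
\partial_sf=\frac{\omega^{-k_-/(2n)}\,[f,H_-]}{\omega^{1/2}-\omega^{-1/2}} .
\end{equation}
Write $A^a_m=(\partial_t\phi^a_m)(\phi^a_m)^{-1}$ and $\tilde A^a_m=(\phi^a_m)^{-1}\partial_s\phi^a_m$. Let $\eps_a=\eps$ if $n$ divides $a$, and $\eps_a=1$ otherwise.

The whole calculation rests on one commutation relation.

\begin{lemma}[Fields and Configurations]\label{key}
If $P$ is a configuration of class $(k,l)$, then for every vertex $z$
$$
\Lambda(w(P),\phi_z)=\frac kn-P(z),\qquad\mbox{so}\qquad
\phi_z\W{w(P)}\phi_z^{-1}=\omega^{P(z)-k/n}\W{w(P)} .
$$
\end{lemma}

\begin{prf}
The $\phi_z$ generate the group of monomials, with the single relation $\prod_a\phi^a_m=1$ in each column. Since $P$ has $k$ vertices in each column, $\phi_z\mapsto k/n-P(z)$ defines a homomorphism. By (\ref{local}) it agrees with $\Lambda(w(P),\cdot)$ on the weights of all flows. These include the $y_j$, which generate a subgroup of finite index.
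\end{prf}

\begin{theorem}[Toda Field Equations]\label{main2}
Let $\gcd(pq,n)=1$. For $0\le m<N$ and all $a$,
\begin{equation}\label{toda}
\partial_s\left((\partial_t\phi^a_m)(\phi^a_m)^{-1}\right)=\eps_a\,\phi^{a+1}_m(\phi^a_m)^{-1}-\eps_{a-1}\,\phi^a_m(\phi^{a-1}_m)^{-1}.
\end{equation}
Linked solutions are related by B\"acklund transformations. For $0\le m<p$,
\begin{equation}\label{btq}
\begin{array}{l}
A^a_{m+q}-A^{a+1}_m=\phi^a_{m+q}(\phi^a_m)^{-1}-\phi^{a+1}_{m+q}(\phi^{a+1}_m)^{-1},\\[2mm]
\tilde A^a_{m+q}-\tilde A^a_m=\eps_a(\phi^a_{m+q})^{-1}\phi^{a+1}_m-\eps_{a-1}(\phi^{a-1}_{m+q})^{-1}\phi^a_m,
\end{array}
\end{equation}
and for $0\le m<q$,
\begin{equation}\label{btp}
\begin{array}{l}
A^a_{m+p}-A^a_m=\eps_a\,\phi^{a+1}_m(\phi^a_{m+p})^{-1}-\eps_{a-1}\,\phi^a_m(\phi^{a-1}_{m+p})^{-1},\\[2mm]
\tilde A^a_{m+p}-\tilde A^{a+1}_m=(\phi^a_m)^{-1}\phi^a_{m+p}-(\phi^{a+1}_m)^{-1}\phi^{a+1}_{m+p}.
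\end{array}
\end{equation}
When $\eps=0$, all these equations hold for every $m\in{\mathbb Z}$. The maps $\varphi^q$ and $\varphi^p$ are then the B\"acklund transformations (\ref{btq}) and (\ref{btp}).
\end{theorem}

\begin{prf}
We first identify the two Hamiltonians. By (\ref{count}), $H_+$ is the sum over all configurations with exactly one red edge. By (\ref{st}) and $\gcd(p,n)=1$, the blue edges form a single cycle through every vertex. So each red edge $u\to\tau u$ lies in exactly one such configuration $P_u$, obtained by returning from $\tau u$ to $u$ along blue edges. It has $k_+N$ vertices, so
$$
z\in P_u\quad\Longleftrightarrow\quad u\in\{z,\sigma z,\dots,\sigma^{k_+N-1}z\}.
$$
In the same way, $H_-$ has one term for each blue edge $u\to\sigma u$. The corresponding configuration contains $z$ exactly when $u\in\{z,\tau z,\dots,\tau^{k_-N-1}z\}$. From (\ref{st}),
\begin{equation}\label{wrap}
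\sigma^{k_+N}z=z^-,\qquad\tau^{k_-N}z=z^+ .
\end{equation}

Define
$$
h_u=c_u\,\phi_{\tau u}\phi_u^{-1},\qquad\tilde h_u=\tilde c_u\,\phi_{\sigma u}^{-1}\phi_u .
$$
Here $c_u=\eps$ if the red edge leaving $u$ is a seam edge, and $c_u=1$ otherwise; $\tilde c_u$ is defined likewise for the blue edge. These coefficients are the factors $\eps^{\nu(P)}$ in (\ref{H}). Lemma \ref{key}, with $z=u$, gives
$$
\Lambda(\phi_{\tau u},\phi_u)=\frac{k_+}n-1,\qquad\Lambda(\phi_{\sigma u}^{-1},\phi_u)=\frac{k_-}n-1 .
$$
The ordering factors are thus the same for every $u$, and
$$
h:=\sum_uh_u=\omega^{(1-k_+/n)/2}H_+,\qquad\tilde h:=\sum_u\tilde h_u=\omega^{(k_-/n-1)/2}H_- .
$$

We next compute the flows. In terms of $h$ and $\tilde h$, they are
$$
\partial_t=\frac{\omega^{k_+/n}}{\omega-1}[\,\cdot\,,h],\qquad\partial_s=\frac{\omega^{1-k_-/n}}{\omega-1}[\,\cdot\,,\tilde h].
$$
Applying Lemma \ref{key} to each term, we obtain
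\begin{equation}\label{A}
A_z=\sum_{i=0}^{k_+N-1}h_{\sigma^iz}+\frac{1-\omega^{k_+/n}}{\omega-1}\,h,\qquad
\tilde A_z=\sum_{i=0}^{k_-N-1}\tilde h_{\tau^iz}+\frac{\omega^{1-k_-/n}-\omega}{\omega-1}\,\tilde h .
\end{equation}
Taking differences and using (\ref{wrap}),
\begin{equation}\label{bt}
A_{\sigma z}-A_z=h_{z^-}-h_z,\qquad\tilde A_{\tau z}-\tilde A_z=\tilde h_{z^+}-\tilde h_z .
\end{equation}
On the two kinds of strip, these are exactly (\ref{btq}) and (\ref{btp}).

For the field equations, put $\rho_z=\eps_a\phi_{z^+}\phi_z^{-1}$, where $a$ is the level of $z$. On either kind of strip, $c_u\tilde c_{u^+}=\eps_a$ with $a$ the level of $u$, and $c_u\tilde c_u=\eps_b$ with $b$ the level of $\sigma u$. The second relation in (\ref{bt}) therefore gives
\begin{equation}\label{ds}
\partial_sh_u=c_u\,\phi_{\tau u}\bigl(\tilde A_{\tau u}-\tilde A_u\bigr)\phi_u^{-1}=\rho_u-\rho_{\sigma u}.
\end{equation}
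Now apply $\partial_s$ to the formula (\ref{A}) for $A_z$. We have $\partial_sh=0$, and the sum telescopes to $\partial_sA_z=\rho_z-\rho_{z^-}$. This is (\ref{toda}).

The name B\"acklund transformation is justified as follows. Equation (\ref{ds}) used only (\ref{bt}) on one strip. Together with the first relation in (\ref{bt}), it shows that $\partial_sA_z-\rho_z+\rho_{z^-}$ takes the same value at $z$ and at $\sigma z$. So any two families of invertible fields related by (\ref{btq}), or by (\ref{btp}), either both solve (\ref{toda}) or both fail to.

Finally, if $\eps=0$, then $\varphi$ commutes with $\partial_t$ and $\partial_s$ by Lemma \ref{inv}. It therefore carries the equations from $m=0$ to every $m$.
\end{prf}

For $\eps=0$, (\ref{toda}) is the open non-abelian Toda system, in the form studied by \citet{EGR}. For $\eps\ne0$ it is the periodic one. In the classical limit we obtain the ordinary Toda field equations, with B\"acklund transformations of the type found by \citet{FGi}. The order of the factors absorbs all quantum corrections, since $\omega$ does not appear in (\ref{toda})--(\ref{btp}).

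\begin{ex}[The Case $r=1$]{\em
Here $p,q$ are odd, $\phi^1_m=x_m$ and $\phi^2_m=x_m^{-1}$. Equation (\ref{toda}) becomes
$$
\partial_s\left((\partial_tx_m)\,x_m^{-1}\right)=x_m^{-2}-\eps\,x_m^2,
$$
which is a quantum Liouville equation for $\eps=0$ and a quantum sinh-Gordon equation otherwise. If $q=1$ and $\eps=0$, then
\begin{align*}
H_+&=\left\langle\frac1{x_0x_{N-1}}+\sum_{m=0}^{N-2}\left(\frac{x_{m+1}}{x_m}+\frac{x_m}{x_{m+1}}\right)\right\rangle,\\
H_-&=\left\langle\frac{x_{N-1}}{x_0}+\frac{x_0}{x_{N-1}}+\sum_{m=0}^{N-2}\frac1{x_mx_{m+1}}\right\rangle .
\end{align*}
These are the Weyl orderings of the functions $h_1$ and ${\cal C}$ of \citet{F}. His Poisson bracket is twice ours. Allowing for this factor, the classical limits of (\ref{toda}) and (\ref{btq}) are his Liouville equation and his B\"acklund transformation.
}\end{ex}

\section{Conclusions}

The quantum cluster maps of (\ref{rec}) are completely integrable for all $r$, $p$ and $q$. For the non-degenerate quivers they are B\"acklund transformations of the non-abelian Toda field equations, up to taking the $p^{th}$ or $q^{th}$ power. Closed paths on a network have taken the place of the bi-Hamiltonian ladder of \citet{F}. This is what made quantisation possible, since each Hamiltonian only needed to be Weyl ordered.

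Several questions remain. When $B$ is degenerate, the fields $\phi^a_m$ need not belong to the reduced phase space, and I have no analogue of Theorem \ref{main2}. For $\eps\ne0$ we have the Hamiltonians and the field equations, but have not constructed a map; the quantum geometric $R$-matrix of \citet{ILP2} is a natural candidate. Our quantisation is algebraic, and says nothing about the joint spectrum of the Hamiltonians.

Finally, a simple Lie algebra of any type has both a $T$-system and a system of Toda field equations. It would be interesting to know whether, outside type $A$, the invariants of the first still lead to the second.

\end{document}
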